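\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\def\m{\mathbb}
\def\mc{\mathcal}

\begin{document}
\title{Surfaces with $q\geq 2$ and canonical\\ map of high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the largest degree of the canonical map of a surface of general type is
$12$ for $q=2$ and $p_g\geq 4,$ is $8$ for $q=3,$ and is $4$ for each $q\geq 13.$
It is at most $6$ for all $q\geq 4.$ For $q=2$ and $p_g=3,$ we construct surfaces with canonical
map of degree $16$ and Albanese variety in any given isogeny class, and we prove that
$16$ is the maximum when the Albanese map is a Galois covering.

\noindent 2020 MSC: 14J29.
\end{abstract}

\section{Introduction}

Consider a smooth minimal surface of general type $S$ whose canonical map $\phi$ is
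generically finite, of degree $d,$ onto a surface $\Sigma\subset\m P^{p_g-1}.$
Beauville \cite{Be} bounds $d$ through the inequalities
\begin{equation}\label{beauville}
d(p_g-2)\leq d\deg\Sigma\leq K_S^2\leq 9(p_g+1-q).
\end{equation}
They give $d\leq 36$ for $q=0$ and $d\leq 27$ for $q=1,$ and both values occur \cite{Ri2}.
For $q=2$ they give $d\leq 18,$ and $d\leq 13$ if $p_g\geq 4.$
For $q=3$ they give $d\leq 9,$ and for $q\geq 4$ they give $d\leq 8.$

Much less is known about the true maximum when $q\geq 2$ (see the survey \cite{MP}).
The record is Rito's surface \cite{Ri1} with $q=2,$ $p_g=3$ and $K^2=d=16.$
Nguyen \cite{Ng} has examples with $q=2$ and $d=10,12,$ also with $p_g=3.$
Xiao \cite{Xi} proved that $d\leq 8$ if $p_g>132,$ and that $q\leq 3$ if $d=8$ and $p_g>115.$
Mendes Lopes, Pardini and Pignatelli \cite{MPP} bound $p_g$ for odd $d\geq 7,$ assuming that the
general canonical curve is smooth.

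The bounds below need no assumption on the canonical curves, and those for $q\geq 3$ need none on $p_g.$
We say that the Albanese map is {\em Galois} if it is surjective and generically finite and
induces a Galois extension of function fields.

\begin{theorem}\label{bounds}
Let $S$ and $d$ be as above.
\begin{description}
\item{{\rm (i)}} If $q=2$ and $p_g\geq 4,$ then $d\leq 12.$
\item{{\rm (ii)}} If $q=2$ and the Albanese map is Galois or maps $S$ onto a curve, then $d\leq 16.$
\item{{\rm (iii)}} If $q\geq 3,$ then $d\leq 8.$
\item{{\rm (iv)}} If $q\geq 4,$ then $d\leq 6.$ If $q\geq 6,$ then $d\leq 5.$
\item{{\rm (v)}} If $q\geq 13,$ then $d\leq 4.$
\end{description}
\end{theorem}

\begin{theorem}\label{examples}
\begin{description}
\item{{\rm (i)}} There is a surface with $q=2,$ $p_g=4,$ $K^2=24$ and $d=12.$
\item{{\rm (ii)}} Every abelian surface is isogenous to the Albanese variety of a surface with
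$q=2,$ $p_g=3,$ $K^2=16,$ $d=16$ and Galois Albanese map.
\end{description}
\end{theorem}

Theorem \ref{examples}\,(ii) contains the main result of \cite{Ri1}.
By Theorem \ref{examples}, the bounds (i) and (ii) of Theorem \ref{bounds} are sharp.
Two classical examples, recalled in Section \ref{constructions}, show that (iii) is sharp for $q=3$ and that (v)
is sharp for every $q\geq 13.$ In particular, $2$ is the largest irregularity of a surface with $d>8.$

Two questions are not settled here. We do not exclude $d=17,18$ when $q=2,$ $p_g=3$ and the
Albanese map is surjective and not Galois. For $4\leq q\leq 12$ we do not know whether $d>4$ occurs.

The examples are free quotients of products of curves. Their canonical forms are read
off from the group action, as in Gleissner, Pignatelli and Rito \cite{GPR}.
For the bounds with $q\geq 3$ we start as in \cite{Be} and \cite{Xi}: if $d\geq 5,$ then $\Sigma$ has small degree and
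is ruled by rational curves, say of degree $r.$ The main new point is the inequality $q\leq r+2$
(Proposition \ref{ruling}, which allows one exception). For large $r,$ the degree of $\Sigma$ is too
big for (\ref{beauville}). Two limit cases remain, with $(q,d)=(3,9)$ and $(4,7).$ In both $S$ is a ball quotient,
and we exclude them by finding a $1$-form with too many zeros.

\bigskip
\noindent{\bf Notation}

Varieties are complex and projective. We write $\equiv$ for linear equivalence, $K$ for $K_S,$
$\chi=p_g+1-q$ and $c_2=12\chi-K^2.$ We put $V:=H^0(S,\Omega^1_S).$
A $1$-form {\em vanishes} at a point, or along a curve, if it does so as a section of the
rank $2$ bundle $\Omega^1.$ Fibrations have connected fibres and smooth base.

\section{Chern numbers, fibrations and fixed points}

We will use the following known results. In the first two, $S$ is minimal of general type.

\begin{proposition}[\cite{Mi}, \cite{Ya}, \cite{BHH}]\label{ball}
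If $K^2\geq 9\chi-1,$ then $K$ is ample. If $K^2=9\chi,$ then $S$ is a ball quotient, and an irreducible
curve $\Gamma\subset S$ of geometric genus $g$ satisfies $K\Gamma\leq 3(g-1),$ hence $3\Gamma^2\geq -K\Gamma.$
Both are equalities if $\Gamma$ is pointwise fixed by a nontrivial automorphism.
\end{proposition}
The first statement is Miyaoka's inequality: a $(-2)$-curve forces
$4(9\chi-K^2)=3c_2-K^2\geq 9/2.$ The last two come from the Schwarz lemma and
from the fact that fixed curves are smooth and totally geodesic.

\begin{proposition}[\cite{Bo}]\label{bogomolov}
The divisorial part $Z$ of the zeros of a nonzero form $\omega\in V$ is not big. In particular $Z^2\leq 0,$
and $\omega$ does not vanish along the support of an ample effective divisor.
\end{proposition}
If $\ell$ is the length of the zero scheme of $\omega$ as a section of $\Omega_S^1(-Z),$ then
\begin{equation}\label{zeros}
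c_2=\ell+KZ-Z^2\geq\ell+KZ.
\end{equation}

\begin{proposition}[\cite{Fu}, {\cite[III.18]{BHPV}}]\label{fujita}
Let $f:X\rightarrow B$ be a fibration of a smooth surface, with fibres of genus $g\geq 2$ and base of genus $\beta.$
Then $f_*\omega_X$ is a vector bundle of rank $g$ with $h^0=p_g$ and $h^1=q-\beta,$ and all its quotient bundles have
slope at least $2\beta-2.$ Hence $$p_g-(q-\beta)\geq g(\beta-1).$$
If equality holds and $X$ is minimal, then $f$ is locally trivial and $K_X^2=8\chi(\mc O_X).$
\end{proposition}

\begin{proposition}[\cite{AS}]\label{lefschetz}
Let $\sigma\neq 1$ be an automorphism of finite order of a smooth surface. Then
$$\sum_i(-1)^i{\rm tr}\left(\sigma^*|H^i(\mc O)\right)=\sum_x\frac{1}{(1-\mu_1)(1-\mu_2)}+
\sum_\Gamma\left(\frac{1-g(\Gamma)}{1-\lambda}-\frac{\lambda\Gamma^2}{(1-\lambda)^2}\right).$$
Here $x$ runs over the isolated fixed points, where $d\sigma$ has eigenvalues $\mu_1,\mu_2,$ and $\Gamma$ runs over the
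fixed curves, where $d\sigma$ has eigenvalues $1,\lambda.$
\end{proposition}

\section{The constructions}\label{constructions}

\subsection*{A surface with $q=2,$ $p_g=4$ and $d=12$}

\noindent{\bf Step 1}\\
Let $B$ be the genus $2$ curve $z^3=t-1/t,$ and let $a,a',b,b'$ be its points over $t=1,-1,\infty,0.$ We have
$$3a\equiv 3a'\equiv 3b\equiv 3b',\qquad {\rm div}(z)=a+a'-b-b'.$$
So there are $1$-forms $\theta,\theta'$ on $B$ with divisors $a+a'$ and $b+b'.$
The $3$-torsion classes $b-a$ and $a-a'$ are independent. Indeed they are nonzero, and so are their sum $b-a'$ and
their difference, which is equivalent to $b'-b.$ Therefore the equations
$$u^3=\frac{1}{t-1},\qquad v^3=\frac{t-1}{t+1}$$
define a connected \'etale $\m Z_3^2$-covering $C\rightarrow B,$ and $g(C)=10.$
Using the same letters for divisors and their pullbacks,
$${\rm div}(u)=b-a,\qquad {\rm div}(v)=a-a'.$$

\noindent{\bf Step 2}\\
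Let $F$ be the genus $4$ curve $y^3=x^6+1.$ Let $P_0,$ $P_\infty$ be the divisors of zeros and poles of $x,$ and
$Q$ the divisor of zeros of $y.$ They are pairwise disjoint. With $\omega:=dx/y^2,$ the forms
$\omega,\ x\omega,\ x^2\omega,\ y\omega$ are a basis of $H^0(K_F),$ with divisors
$$2P_\infty,\quad P_0+P_\infty,\quad 2P_0,\quad Q.$$
Let the group $G$ of pairs $(\xi,\eta)$ of cube roots of $1$ act on $F,$ and on $C$ over $B,$ by
$$(x,y)\mapsto(\xi x,\eta y),\qquad (u,v)\mapsto(\xi^{-1}u,\ \xi^{-1}\eta^{-1}v).$$
The four forms above have characters $\xi\eta,\ \xi^2\eta,\ \eta,\ \xi\eta^2,$ so $F/G$ is rational.
The action on $C$ is free. Thus $S:=(C\times F)/G$ is smooth, $K$ is ample and
$$\chi=\frac{9\cdot 3}{9}=3,\quad K^2=24,\quad q=g(B)+g(F/G)=2,\quad p_g=4.$$

\noindent{\bf Step 3}\\
The $2$-forms
$$s_j:=(ux)^j\,v\theta\wedge\omega\quad (j=0,1,2),\qquad s_3:=(uv)^{-1}\theta'\wedge y\omega$$
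are $G$-invariant and independent. Their divisors on $C\times F$ are
$$2a+2P_\infty,\quad a+b+P_0+P_\infty,\quad 2b+2P_0,\quad a'+b'+Q,$$
so they are a basis of $H^0(K).$ The common zeros of $s_0$ and $s_2$ are $(a\cap P_0)\cup(b\cap P_\infty),$
and $s_3$ does not vanish there. Hence $\phi$ is a finite morphism. Its image is the quadric cone $s_1^2=s_0s_2,$ and
$d=K^2/2=12.$ This proves Theorem \ref{examples}\,(i).

\subsection*{Surfaces with $q=2,$ $p_g=3$ and $d=16$}

These are \'etale double coverings of the mixed quotients with $p_g=q=2$ and $K^2=8$ of \cite{Zu} and \cite{Pe}.\\

\noindent{\bf Step 1}\\
Let $B$ be any curve of genus $2,$ with Weierstrass points $w_1,\ldots,w_6.$ Let $\pi:C\rightarrow B$ be the \'etale
covering with group $\Lambda\cong\m Z_2^2$ given by the classes $w_1-w_2$ and $w_3-w_4,$ and let $\chi_1,\chi_2$ be
the corresponding characters. Since $K_B+w_i-w_j\equiv w_i+w_j,$ there are $1$-forms $\theta_1,\theta_2$ on $C$
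with characters $\chi_1,\chi_2$ and divisors $\pi^*(w_1+w_2),$ $\pi^*(w_3+w_4).$

Take $h\in\Lambda$ with $\chi_1(h)=\chi_2(h)=-1.$ Let $G\subset{\rm Aut}(C\times C)$ be generated by $\Lambda,$ acting diagonally, and by
$$\tau(p,p'):=(p',hp).$$
It has order $8,$ and every element outside $\Lambda$ has square $(h,h).$ So $G$ acts freely.
As $g(C)=5,$ the surface $S:=(C\times C)/G$ has $\chi=2,$ $K^2=16$ and $K$ ample.
The invariant $1$-forms are the $\theta(p)+\theta(p')$ with $\theta\in\pi^*H^0(K_B).$ Thus $q=2$ and $p_g=3.$\\

\noindent{\bf Step 2}\\
Let $s_0$ be the wedge product of a basis of $V.$ It vanishes at $(p,p')$ exactly when $\pi(p)$ and $\pi(p')$
lie in the same fibre of the hyperelliptic map of $B.$ The forms $s_i:=\theta_i(p)\wedge\theta_i(p'),$ $i=1,2,$ are
$G$-invariant, because $\tau^*s_i=-\chi_i(h)s_i.$
At a common zero of $s_0$ and $s_1$ we have $\pi(p)=\pi(p')\in\{w_1,w_2\},$ so $s_2$ does not vanish.
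Hence $|K|$ has no base points and $d=16.$\\

\noindent{\bf Step 3}\\
The map $C\times C\rightarrow{\rm Sym}^2B$ is Galois with group $(\Lambda\times\Lambda)\rtimes\m Z_2.$
The commutator subgroup is the diagonal $\Lambda,$ so $G$ is normal. Therefore $S\rightarrow{\rm Sym}^2B\rightarrow{\rm Pic}^2(B)$
induces a Galois extension of function fields. This map factors through ${\rm Alb}(S).$ So the Albanese map is Galois
and ${\rm Alb}(S)$ is isogenous to the Jacobian of $B.$

Every abelian surface is isogenous to such a Jacobian. In fact it is isogenous to a principally polarized one, the orbits of
${\rm Sp}_4(\m Q)$ are dense in the Siegel space, and Jacobians of smooth curves form an open subset of that space.
This proves Theorem \ref{examples}\,(ii).

\subsection*{Two known examples}

The first is Beauville's \cite{Be}. Let $C$ be a nonhyperelliptic curve of genus $3,$ let $\eta\in{\rm Pic}(C)$ have order $2,$
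and let $n\geq 3.$ Take the double covering of $C\times\m P^1$ given by $\eta\boxtimes\mc O(n)$ and branched over $2n$ curves
$C\times\{\rm point\}.$ It has $q=3,$ and its canonical system is the pullback of $|(K_C+\eta)\boxtimes\mc O(n-2)|.$
Since $|K_C+\eta|$ is a free pencil of degree $4,$ we get $d=8.$

The second is the product of two hyperelliptic curves of genera $2$ and $q-2,$ for any $q\geq 4.$ It has irregularity $q$ and $d=4.$

\section{The bounds for $q=2$}

\subsection*{The case $p_g\geq 4$}

Suppose that $d\geq 13.$ By (\ref{beauville}) we have $d=13,$ $p_g=4,$ $\deg\Sigma=2$ and $26\leq K^2\leq 27=9\chi.$
So $K$ is ample.

If $\Sigma$ is smooth, its rulings give two pencils on $S$ without fixed components. Their general members satisfy
$F_1F_2\geq 13$ and $K\equiv F_1+F_2+Z,$ with $Z\geq 0.$ The number $F_i(K-F_i)$ is even and at least $13.$
Hence $KF_i\geq 14$ and $K^2\geq 28,$ a contradiction.

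If $\Sigma$ is a cone, its ruling gives a pencil without fixed components such that $K\equiv 2F+Z,$ $Z\geq 0$ and $KF\geq 13.$
From $K^2\leq 27$ we get $KF=13$ and $KZ\leq 1.$ Then $F^2$ is odd, so the nonnegative number
$FZ=13-2F^2$ is at least $3.$ As $K$ is ample, $Z$ is a reduced irreducible curve with $KZ=1.$
But $Z^2=KZ-2FZ\leq -5,$ which contradicts adjunction. This proves Theorem \ref{bounds}\,(i).

\subsection*{The case $p_g=3$}

Suppose that $q=2$ and $d\geq 17.$ Then $p_g=3,$ $\chi=2,$ $K^2\in\{17,18\}$ and $K$ is ample.
The system $|K|$ has no fixed part, for otherwise the $2$-connectedness of canonical divisors would give $K^2\geq d+2.$
Intersecting two general canonical curves we see that
\begin{equation}\label{base}
\text{the base scheme of $|K|$ has length at most $K^2-17.$}
\end{equation}
Let $\alpha:S\rightarrow A$ be the Albanese map.\\

\noindent{\bf Step 1}\\
Assume that $\alpha(S)$ is a curve. Then $\alpha$ is a fibration over a curve of genus $2,$ and by Proposition \ref{fujita} its fibres
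have genus $g\leq 3.$ If $g=3,$ that proposition gives $K^2=16.$ If $g=2,$ then $\alpha_*\omega_S$ is nef of rank $2$ and degree $5.$
The map $\phi$ is the composition of a map $S\dashrightarrow\m P(\alpha_*\omega_S)$ of degree $2$ with the map given by
the tautological bundle, so $d\leq 10.$ Both cases are impossible.\\

\noindent{\bf Step 2}\\
Assume now that $\alpha$ is Galois. The Galois group acts on $S$ by automorphisms.
Since $S$ is of general type, purity of the branch locus gives an element $\sigma$ of prime order $p$ that fixes a curve $\Gamma$ pointwise.
Let $\lambda\neq 1$ be its normal eigenvalue along $\Gamma.$ The pullback $s_0$ of a nonzero $2$-form on $A$ is $\sigma$-invariant.
It vanishes at every fixed point of $\sigma,$ because $\alpha$ is not locally injective there.

At a fixed point, an eigenvector of $\sigma^*$ in $H^0(K)$ vanishes unless its eigenvalue is $\det(d\sigma).$
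If the $\lambda$-eigenspace $W$ had dimension at most $1,$ the base scheme would contain $\Gamma$ or a subscheme of $\Gamma$ of length $K\Gamma.$
This contradicts (\ref{base}), since $K\Gamma\geq 1,$ and $K\Gamma\geq 3$ if $K^2=18$ by Proposition \ref{ball}. Hence
$$H^0(K)=\langle s_0\rangle\oplus W,\qquad\dim W=2,$$
and $\lambda$ is the same for all fixed curves. Let $C$ be their union.
The left side of the formula of Proposition \ref{lefschetz} is $1-2+(1+2\bar\lambda)=2\bar\lambda.$

We have $b_2(S)=c_2+6\leq 13,$ and $\sigma$ acts trivially on the $6$-dimensional space $\alpha^*H^2(A,\m Q).$
As the action on $H^2$ is defined over $\m Q,$ each primitive $p$-th root of $1$ is an eigenvalue of multiplicity at least $2.$
So $2(p-1)\leq 7$ and $p\leq 3.$\\

\noindent{\bf Step 3}\\
Let $p=2,$ and let $k$ be the number of isolated fixed points. These are base points, so $k\leq K^2-17.$
The blowup of $S$ at these points is a double covering of a smooth surface, so $K^2-k$ is even.
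Thus $K^2=18$ and $k=0.$ Proposition \ref{lefschetz} gives $-2=-KC/4.$ But $KC$ is a multiple of $3$ by Proposition \ref{ball}.\\

\noindent{\bf Step 4}\\
Let $p=3.$ If $K^2=17,$ then $\phi$ is a finite morphism, and the common zeros of $W$ form a $\sigma$-invariant scheme of length $17.$
The form $s_0$ has no zero on it, so $\sigma$ acts freely on it. This is absurd.

So $K^2=18.$ By Proposition \ref{ball}, $KC=3\gamma$ and $C^2=-\gamma,$ where $\gamma:=\sum_{\Gamma\subset C}(g(\Gamma)-1).$
Let $k,j_1,j_2$ be the numbers of isolated fixed points with eigenvalues $(\lambda^2,\lambda^2),$ $(\lambda,\lambda),$ $(\lambda,\lambda^2).$
Points of the last two types are base points, so $j_1+j_2\leq 1.$ Proposition \ref{lefschetz} reads
$$6\lambda^2=-k\lambda-j_1\lambda^2+j_2+\gamma(\lambda^2-2),$$
that is, $k-j_1+\gamma=6$ and $k+j_2=2\gamma.$ Hence $3\gamma=6+j_1+j_2$ and $\gamma=2.$

Being invariant, $s_0$ vanishes to order at least $2$ along $C.$ The effective divisor $R:={\rm div}(s_0)-2C=\sum m_i\Gamma_i$ satisfies
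$$KR=6,\qquad R^2=-14.$$
If $\Gamma_i^2<0,$ then $K\Gamma_i\geq-3\Gamma_i^2\geq 3$ by Proposition \ref{ball}, so $m_i\leq 2.$ Summing over these components,
$$R^2\geq\sum m_i^2\Gamma_i^2\geq-\frac{2}{3}\sum m_iK\Gamma_i\geq-4.$$
This contradiction proves Theorem \ref{bounds}\,(ii).

\section{Rulings of the canonical image}

Choose a resolution $Y\rightarrow\Sigma$ and a sequence of blowups $X\rightarrow S$ such that $\phi$ induces a morphism $\psi:X\rightarrow Y.$
Let $H$ be the pullback to $Y$ of a hyperplane section. Then $\psi^*H$ is the moving part of $|K_X|,$ $h^0(H)=p_g$ and $H^2=\deg\Sigma.$
The ratio of any two nonzero canonical forms belongs to $\m C(Y).$

\begin{proposition}\label{ruling}
Suppose that $d\geq 5$ and that $\pi:Y\rightarrow\Delta$ is a fibration with general fibre $\Phi\cong\m P^1.$ Put $r:=H\Phi.$
Then $q\leq r+2$ or $(q,d)=(4,6).$
\end{proposition}

\begin{proof}
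As $r\geq 1,$ we may assume $q\geq 4.$ Let $f:X\rightarrow B$ and $\tau:B\rightarrow\Delta$ give the Stein factorization of $\pi\circ\psi.$
Put $b:=\deg\tau$ and $\beta:=g(B).$ A general fibre $F$ of $f$ has genus $g\geq 2$ and maps to $\Phi$ with degree $a:=d/b.$ Thus
\begin{equation}\label{genus}
2g-2=K_XF\geq ar.
\end{equation}

\noindent{\bf Step 1}\\
Suppose that $\beta\leq 1$ and that the Albanese image is a surface. Evaluation of $1$-forms defines the Gauss map, a rational map from $X$ to the
Grassmannian of rank $2$ quotients of $V.$ Its Pl\"ucker coordinates are the canonical forms $\omega\wedge\omega'.$
So it factors through a rational map on $Y$ given by sections of $H.$ Restricting to a general $\Phi,$ we get a rank $2$ quotient bundle $\mc Q$ of
$V\otimes\mc O_\Phi$ with $\deg\mc Q\leq r.$

A form in the kernel of $V\rightarrow H^0(\Phi,\mc Q)$ vanishes along $F,$ so it is the pullback of a $1$-form on $B$ that has a zero.
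Since $\beta\leq 1,$ it is zero. Hence $q\leq h^0(\mc Q)=\deg\mc Q+2\leq r+2.$\\

\noindent{\bf Step 2}\\
Suppose that $\beta\leq 1$ and that the Albanese image is a curve, necessarily of genus $q.$ Let $g'$ be the genus of the Albanese fibres.
Proposition \ref{fujita} gives $p_g\geq g'(q-1),$ and a smooth fibre imposes at most $g'$ conditions on $|K_X|.$
So some curve of $|H|$ contains the images of $q-2$ general Albanese fibres. These images are distinct curves, because $\psi$ is generically finite.
Each of them meets $\Phi,$ because $f$ is not the Albanese fibration. Hence $r\geq q-2.$\\

\noindent{\bf Step 3}\\
From now on $\beta\geq 2.$ Put $h:=q-\beta$ and $\mc V:=f_*\omega_X,$ so that
\begin{equation}\label{chiV}
p_g-h=\chi(\mc V)\geq g(\beta-1).
\end{equation}
Let $\mc U\subset\pi_*\mc O_Y(H)$ be the subsheaf generated by the global sections, and let $s$ be its rank.
Pulling back sections gives an injection $\tau^*\mc U\rightarrow\mc V,$ and $2\leq s\leq\min(r+1,g).$
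Let $\mc E$ be the saturation of its image. Proposition \ref{fujita}, applied to $\mc V/\mc E,$ gives
\begin{equation}\label{chiE}
p_g-h\geq\chi(\mc E)+(g-s)(\beta-1).
\end{equation}
Taking $s-1$ general sections of $\mc U$ we obtain an exact sequence
$$0\longrightarrow\mc O_\Delta^{\,s-1}\longrightarrow\mc U\longrightarrow\mc L\longrightarrow 0,$$
where $\mc L$ is a line bundle with $h^0(\mc L)\geq p_g-s+1.$ In particular $\deg\mc U\geq p_g-s.$

Suppose that $b=1.$ Then $a\geq 5,$ and (\ref{genus}) gives $g\geq 2s.$ By (\ref{chiV}),
$$h^0(\mc L)\geq s(2\beta-3)+1>\beta,$$
so $h^1(\mc L)=0.$ Hence $h^1(\mc E)\leq h^1(\mc U)\leq(s-1)\beta.$ As $h^0(\mc E)=p_g,$ inequality (\ref{chiE}) gives
$$p_g-h\geq p_g-(s-1)\beta+s(\beta-1).$$
This means that $q\leq s\leq r+1.$\\

\noindent{\bf Step 4}\\
Suppose that $b\geq 2.$ We have $\chi(\mc E)\geq b(p_g-s)-s(\beta-1).$ Substituting in (\ref{chiE}) and using (\ref{chiV}) to eliminate $p_g,$ we get
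\begin{equation}\label{bbig}
bh+(bg-2s)(\beta-1)\leq bs.
\end{equation}

If $b=2,$ then $a\geq 3$ and $g\geq 3r/2+1>s.$ Thus
$$s\geq h+(g-s)(\beta-1)\geq h+(g-s)+\beta-2.$$
So $q\leq 2s-g+2\leq r/2+3.$ As $q$ is an integer, $q\leq r+2.$

Let $b\geq 3.$ If $h>0,$ take $\omega\in V$ that does not come from $B.$ The forms $\omega\wedge f^*\theta,$ with $0\neq\theta\in H^0(K_B),$
are nonzero. Their ratios lie in $\m C(B)\cap\m C(Y)=\m C(\Delta).$ Then the canonical map of $B$ factors through $\tau,$ which is
impossible. So $h=0$ and $\beta=q\geq 4.$ Since $g\geq s,$ inequality (\ref{bbig}) forces $b=3,$ $\beta=4$ and $g=s.$
The last equality says that $H^0(K_X)\rightarrow H^0(K_F)$ is onto. So the canonical map of $F$ factors through $\Phi,$ whence $a=2$ and $d=6.$
\end{proof}

\section{The bounds for $q\geq 3$}

We keep the notation $X,$ $Y,$ $H$ of the previous section.\\

\noindent{\bf Step 1}\\
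Let $q\geq 4$ and $2d\geq 9+c,$ where $c$ is $1,$ $3$ or $5.$ Put $\kappa:=-K_YH.$
By (\ref{beauville}), $H^2<2(p_g-2).$ The restriction of $H$ to a general curve of $|H|$ has at least $p_g-1$ sections, so it is
nonspecial by Clifford's theorem. Riemann--Roch and adjunction give $2(p_g-1)\leq H^2+\kappa.$ Hence $\kappa>0$ and, by (\ref{beauville}) again,
\begin{equation}\label{N}
18(q-2)\leq N:=9\kappa-cH^2.
\end{equation}

Take $t>0$ slightly smaller than $\kappa/H^2.$ Then $(K_Y+tH)H<0,$ so $K_Y+tH$ is not pseudoeffective.
Since $H$ is nef, the cone theorem gives a $K_Y$-negative extremal ray on which $K_Y+tH$ is negative.
If the ray is spanned by a $(-1)$-curve, we contract it. The image of $H$ is still nef, and the image of $K_Y+tH$ is still not pseudoeffective.
Repeating this we reach a birational morphism $\rho:Y\rightarrow Y_0$ such that, with $H_0:=\rho_*H,$ one of the following holds:
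\begin{description}
\item{(A)} $Y_0=\m P^2,$ $H_0$ has degree $k,$ and $tk<3;$
\item{(B)} $Y_0$ is a $\m P^1$-bundle over a curve, $H_0$ has degree $r$ on the fibres, and $tr<2.$
\end{description}
Since $k$ and $r$ are integers, for $t$ close enough to $\kappa/H^2$ we have $k\kappa\leq 3H^2$ in case (A) and $r\kappa\leq 2H^2$ in case (B).\\

\noindent{\bf Step 2}\\
Consider case (B). We claim that $q\leq 11$ if $c=1,$ that $q\leq 5$ if $c=3,$ and that $c=5$ is impossible.
If $r<9/c,$ this follows from Proposition \ref{ruling}.

Let $r\geq 9/c.$ Write $H=\rho^*H_0-\sum m_iE_i,$ where the $E_i$ are the total transforms of the exceptional curves.
These curves lie in fibres and $H$ is nef, so $0\leq m_i\leq r.$ The class $rK_{Y_0}+2H_0$ is numerically a multiple of a fibre, so its square is zero. Thus
$$H^2-r\kappa=-\frac{r^2}{4}K_{Y_0}^2+\sum m_i(r-m_i)\geq-2r^2.$$
We now have two bounds,
$$0<N\leq\left(\frac{18}{r}-c\right)H^2,\qquad N\leq 18r-\left(c-\frac{9}{r}\right)H^2.$$
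Using the first if $H^2\leq 2r^2$ and the second otherwise, we get $N\leq 36r-2cr^2\leq 162/c.$ The claim follows from (\ref{N}).

In case (A) we have $\kappa\leq 3k,$ because $K_Y-\rho^*K_{\m P^2}$ is effective. Hence
$$0<N\leq\kappa\left(9-\frac{ck}{3}\right)\leq 27k-ck^2.$$
For $c=1$ this gives $N\leq 182$ and $q\leq 12.$ For $c=3$ it gives $N\leq 60$ and $q\leq 5.$
This proves Theorem \ref{bounds}\,(v) and the second part of (iv).

For $c=5$ we get $N\leq 36,$ with equality only if $k=3$ and $\kappa=H^2=9.$ By (\ref{N}) equality holds and $q=4.$
Then $H=\rho^*H_0,$ so $p_g=10$ and $\Sigma$ is the plane embedded by cubics. Now (\ref{beauville}) gives $d=7$ and $K^2=63=9\chi.$\\

\noindent{\bf Step 3}\\
If $q\geq 3$ and $d\geq 9,$ then all the inequalities (\ref{beauville}) are equalities.
So, to finish the proof of Theorem \ref{bounds}, we must exclude two cases:
\begin{description}
\item{(I)} $q=3,$ $d=9,$ $\deg\Sigma=p_g-2;$
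\item{(II)} $q=4,$ $d=7,$ $p_g=10,$ and $\Sigma$ is the plane embedded by cubics.
\end{description}
In both, $K^2=d\deg\Sigma=9\chi.$ Thus $K$ is ample and $c_2=K^2/3.$
Write the pullback of $K$ to $X$ as $\psi^*H+D,$ with $D\geq 0.$ The divisors $\psi^*H+D$ and $\psi^*H$ are nef and have the same
square, so both are orthogonal to $D.$ Then $D^2=0,$ and $D=0$ by the index theorem. Hence $|K|$ has no base points and $\phi$ is finite.\\

\noindent{\bf Step 4}\\
In case (I), $\Sigma$ is a surface of minimal degree. Two possibilities are excluded by parity, as in \cite{MPP}.
If $\Sigma$ is the Veronese surface, then $K\equiv 2L$ with $L^2+KL=27.$ If $\Sigma$ is a smooth scroll, the pullback $F$ of a ruling
has $F^2+KF=9.$ Both contradict adjunction.

So $\Sigma$ is a cone over a rational normal curve of degree $n:=p_g-2$ (a plane if $n=1$).
The preimage of the vertex is finite. Therefore $K\equiv nF,$ where $F$ moves in the pencil $\langle s_0,s_1\rangle$ given by the rulings, and
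$$H^0(K)={\rm Sym}^n\langle s_0,s_1\rangle\oplus\langle y\rangle.$$
The section $y$ does not vanish at any base point of the pencil. Since $nF^2=KF=9,$ the number $n$ is odd.

If the Albanese image is a curve, with fibres of genus $g',$ then $n$ divides $2g'-2.$ So $g'\geq n+1,$ and Proposition \ref{fujita} gives
$n+2=p_g\geq 2n+2.$ Hence the Albanese image is a surface.

The coefficient of $y$ in $\omega\wedge\omega'$ is a skew form on the $3$-dimensional space $V.$ Choose a basis $\omega_1,\omega_2,\omega_3$ with $\omega_1$
in its kernel, and put
$$P:=\omega_1\wedge\omega_2,\quad Q:=\omega_1\wedge\omega_3,\quad R:=\omega_2\wedge\omega_3.$$
These are not all zero, $P$ and $Q$ are forms of degree $n$ in $s_0,s_1,$ and
\begin{equation}\label{relation}
R\,\omega_1-Q\,\omega_2+P\,\omega_3=0.
\end{equation}
If $R$ were also a form in $s_0,s_1,$ then $(P:Q:R)$ would be constant on a general $F.$ By (\ref{relation}) a nonzero $1$-form would vanish along
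the ample curve $F,$ contrary to Proposition \ref{bogomolov}.

Thus $R$ does not vanish at the base points of the pencil. Near these points $\omega_2,\omega_3$ is a frame of $\Omega^1_S,$ and the zero
scheme of $\omega_1$ is $\{P=Q=0\}.$ Every component of a member of the pencil contains a base point, because $F$ is ample.
So if $P$ and $Q$ had a common linear factor, $\omega_1$ would vanish along the support of a member, again contrary to Proposition \ref{bogomolov}.
Hence $\{P=Q=0\}$ is a scheme of length $K^2$ supported at the base points. Formula (\ref{zeros}) gives $c_2\geq K^2,$ a contradiction.\\

\noindent{\bf Step 5}\\
In case (II) we view $\phi$ as a finite map $S\rightarrow\m P^2$ of degree $7.$ We have $c_2=21$ and $K\equiv 3L,$ where $L$ is the pullback of a line.
If the Albanese image is a curve, with fibres of genus $g',$ then $3$ divides $2g'-2.$ So $g'\geq 4,$ and Proposition \ref{fujita} gives
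$p_g\geq 12.$ Hence the Albanese image is a surface.

Fix $\omega_1,\omega_2\in V$ with $\omega_1\wedge\omega_2\neq 0.$ Any form in $V$ is a combination of $\omega_1$ and $\omega_2$ whose
coefficients are ratios of canonical forms, hence rational functions on $\m P^2.$ So $V$ generates a subsheaf of rank $2$ of the vector bundle
$\phi_*\Omega^1_S.$ Its double dual $\mc Q\subset\phi_*\Omega^1_S$ is a vector bundle with $H^0(\mc Q)=V,$ and it is generated by $V$ outside a finite set.
In particular $h^2(\mc Q)=0.$

Let $m$ be the degree of $\det\mc Q.$ By Proposition \ref{bogomolov}, $V$ injects into the space of sections of $\mc Q$ on a general line, so $m\geq 2.$
Riemann--Roch gives
$$2+\frac{m(m+3)}{2}-c_2(\mc Q)=\chi(\mc Q)\leq 4.$$
Thus $c_2(\mc Q)\geq 3,$ with equality only if $m=2.$

Let $Z$ be the largest divisor along which all $1$-forms vanish. Evaluation gives a map
$$e:\phi^*\mc Q\longrightarrow\Omega^1_S(-Z),$$
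which is an isomorphism outside the divisor $T:={\rm div}(\det e).$ Take a general $\omega\in V.$
As a section of $\phi^*\mc Q,$ it has a finite zero scheme $\Xi'$ of length $7c_2(\mc Q).$
As a section of $\Omega^1_S(-Z),$ it has a zero scheme $\Xi\supset\Xi'.$ This is also finite, because by the choice of $Z$ it contains no component of $T.$
By (\ref{zeros}),
$$21\geq{\rm length}(\Xi)+KZ\geq 7c_2(\mc Q)\geq 21.$$
Therefore $Z=0,$ $m=2$ and $\Xi=\Xi'.$ In particular $T\equiv L$ is ample, hence connected.

At a point of $\Xi,$ the matrix of $e$ takes one minimal pair of generators of the ideal of $\Xi$ to another, so it is invertible.
Thus $\omega$ has no zero on $T.$ Take $\omega'\in V$ not proportional to $\omega.$ Since $\omega\wedge\omega'$ vanishes on $T,$ the ratio
$\omega'/\omega$ is a regular function on $T_{\rm red},$ hence a constant $\mu.$ Then $\omega'-\mu\omega$ vanishes along $T_{\rm red},$ contrary to
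Proposition \ref{bogomolov}. This completes the proof of Theorem \ref{bounds}.

\end{document}
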